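\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Sub-Fourier resonances of nearly optimal width without loss of signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an atomic kicked rotor driven at two frequencies for $N$
periods can display a resonance of width $N^{-\nu}$, for any $\nu<3$, with
a signal that does not decrease with $N$. This holds for a thermal cloud at
any temperature and for almost every driving frequency, and it requires only
an arbitrarily weak modulation of one of the two pulse trains. The line shape
is found in closed form, and its contrast is arbitrarily close to one. No
bounded modulation can give $\nu>3$. At the Talbot periods, where
inverse-cube lines are known for condensates, a thermal cloud cannot exceed
$\nu=5/2$ at fixed signal.
\end{abstract}

\maketitle

A linear detector that watches two oscillators for $N$ periods separates
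their frequencies only if the relative difference exceeds about $1/N$.
Szriftgiser, Ringot, Delande and Garreau beat this Fourier limit by a factor
close to 40, by exposing a thermal cloud of atoms to two trains of
standing-wave pulses \cite{SRDG}. Their line narrows as $N^{-2}$ until
dynamical localization sets in, and only as $N^{-1}$ afterwards
\cite{SRDG,Lignier}. A further gain calls for stronger kicks and is paid for
in signal. Faster laws are known when the period is a multiple of half the
Talbot time. The mean energy of a thermal cloud then has peaks of width
$N^{-2}$ \cite{WGF}, and echo sequences give lines of width $N^{-3}$
\cite{McDowall,Daszuta}, as observed with a condensate \cite{Talukdar}.
The corresponding $N^6$ growth of the Fisher information has been found at
resonances of the kicked harmonic oscillator \cite{Varikuti}. The
inverse-cube lines have two drawbacks. They are tied to an intrinsic
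frequency of the atom, and the echo survives only in a velocity range that
shrinks as $N^{-2}$ \cite{Talukdar,Daszuta}. At any nonzero temperature their
signal therefore vanishes at large $N$, a recognized obstacle to applications
\cite{Horne,Daszuta}. In this paper we remove both drawbacks, at the cost of
an arbitrarily small part of the exponent. To our knowledge, no exponent
above 2 was known for a thermal cloud at fixed signal.

We use the two-train system of Ref.~\cite{SRDG}, in the limit of short
pulses, and let the amplitude and position of the first standing wave vary
from kick to kick:
\begin{align}
H={}&\frac{P^2}{2}+\sum_{n=1}^{N}K_n\cos(\theta-\varphi_n)\,\delta(t-n)
\nonumber\\
&+K\cos\theta\sum_{n=1}^{N}\delta(t-n/r).
\label{eq:H}
\end{align}
Here $r$ is the ratio of the two frequencies and $[\theta,P]=i\hbar$. The
effective Planck constant $\hbar$ is proportional to the period of the first
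train, and half the Talbot time corresponds to $\hbar=2\pi$. We set
$p=P/\hbar$ and $k=K/\hbar$, and write
\begin{equation}
K_n\cos(\theta-\varphi_n)=-K\cos\theta+\hbar a_n\cos(\theta-\alpha_n).
\label{eq:mod}
\end{equation}
The modulation $(a_n,\alpha_n)$ is fixed in advance and does not depend on
$r$. Kicks change $p$ by integers, so the quasimomentum $\beta$, defined by
$p=j+\beta$ with $j$ an integer and $|\beta|\le1/2$, is conserved.

The cloud is an incoherent mixture of plane waves with a continuous density
$f(p)$, such that $f(0)>0$ and $f\to0$ at infinity. A Maxwell distribution at
any temperature qualifies. As in Ref.~\cite{SRDG}, the signal is the final
population of a velocity class around zero. We denote by $S(r)$ the fraction
of atoms found with $|p|\le w$ after the kicks, and by $S_0$ the same fraction
before them.

Our main result is the following. {\em Let $\hbar/2\pi$ be irrational and
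$K>0$. Fix an integer $R\ge13$, an accuracy $\eta>0$ and a range $X>0$. There
is a window $w>0$, independent of $N$, and for every sufficiently large $N$ a
modulation with $|a_n|\le\eta$, such that}
\begin{equation}
\left|\frac{S(r)}{S_0}-\Lambda(x)\right|\le\eta
\quad\text{\em for } |x|\le X,
\label{eq:main}
\end{equation}
{\em where}
\begin{align}
x&=cKN^{3-12/R}\,(r-1),\label{eq:x}\\
\Lambda(x)&=\frac{\pi^2}{\pi^2+x^2}\,
\sin^2\!\Big(\tfrac12\sqrt{\pi^2+x^2}\Big),\label{eq:shape}\\
c&=\frac{\cot(3\hbar/8)\,\sin^2(\hbar/2)}
{4\sin(\hbar/8)\sin(7\hbar/8)}\neq0 .\label{eq:c}
\end{align}
The function $\Lambda$ is the Rabi line shape. It has one central peak of
height 1, falls to $1/2$ at $|x|\approx2.51$, and has side lobes below 0.12.
For small $\eta$ the full width at half maximum is therefore
\begin{equation}
\Delta r\approx\frac{5.0}{|c|\,K\,N^{3-12/R}} .
\label{eq:width}
\end{equation}
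The gain over the Fourier limit grows as $N^{2-12/R}$, while the kick
strength and the signal $S_0$ stay fixed.

Could another modulation do better, and would it not be simpler to work at
the Talbot time? Two bounds answer these questions. Suppose that
$K_n\le K_{\max}$, that $f$ has a finite first moment, and that
$N|r-1|<1/3$. Put $\bar k=(K+K_{\max})/\hbar$. Then, for any modulation,
\begin{equation}
|S(r)-S(1)|\le\big[\tfrac13+o(1)\big]K\bar k\,N^3|r-1|.
\label{eq:cubic}
\end{equation}
If moreover $\hbar$ is a multiple of $2\pi$ and
$\rho=\sup_\beta\sum_jf(j+\beta)$ is finite, then
\begin{equation}
|S(r)-S(1)|\le\big[\tfrac25+o(1)\big]K\bar k\sqrt\rho\,N^{5/2}|r-1|.
\label{eq:talbot}
\end{equation}
The first bound is a version, for this system, of known limits on the Fisher
information \cite{Pang,Varikuti}. It shows that the exponent 3 approached in
Eq.~(\ref{eq:width}) is optimal. The second shows that, for $R>24$, our line
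is asymptotically narrower than any line of fixed height obtainable from a
thermal cloud with bounded kicks at the Talbot periods.

All three statements rest on one estimate. Let $\epsilon_n=n(1-1/r)$ be the
advance of the $n$th kick of the second train, and let
$F_t=e^{-i\hbar tp^2/2}$ and $G=e^{-ik\cos\theta}$. Up to free flights at both
ends, which do not affect $S$, the evolution is $U=U_N\cdots U_1$. Here $U_n$
consists of $F_1$, followed by the $n$th kick of the first train and the
operator $F_{\epsilon_n}GF_{-\epsilon_n}$, in their order of arrival. For any
real $M$, put $y_n=\hbar M\epsilon_n$ and
\begin{equation}
\tilde U_n=e^{-i[k\cos(\theta-y_n)-k\cos\theta+a_n\cos(\theta-\alpha_n)]}F_1 .
\label{eq:Utilde}
\end{equation}
Then every unit vector $\psi$ satisfies
\begin{equation}
\|(U_n-\tilde U_n)\psi\|\le K|\epsilon_n|\big(\|(p-M)\psi\|+k_0\big),
\label{eq:step}
\end{equation}
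with $k_0=K_{\max}/\hbar+(k+1)/2$. To see this, set $p'=p-M$. The term of
$p^2$ linear in $p'$ generates a translation, so
$F_\epsilon GF_{-\epsilon}=F'_\epsilon G'F'_{-\epsilon}$, where $F'$ is built
from $p'$ and $G'=e^{-ik\cos\vartheta}$ with
$\vartheta=\theta-\hbar M\epsilon$. Integrate the derivative of
$F'_tG'F'_{-t}$ from $t=0$ to $\epsilon$, using
\begin{equation*}
[p'^2,G']=G'\big(2k\sin\vartheta\,p'-ik\cos\vartheta+k^2\sin^2\vartheta\big).
\end{equation*}
Since a kick of the first train raises $\|p'\psi\|$ by at most
$K_{\max}/\hbar$, Eq.~(\ref{eq:step}) follows. Errors add from period to
period: for any trial vectors $\psi_n$,
\begin{equation}
\|U\psi_0-\psi_N\|\le\sum_{n}\|U_n\psi_{n-1}-\psi_n\| .
\label{eq:sum}
\end{equation}

Take $M=0$, so that $\tilde U_n$ is the evolution at $r=1$, and let $\psi_n$
be the $r=1$ trajectory of a plane wave $p_0$. A probability changes by no
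more than the distance between the states. As
$\|p\psi_n\|\le|p_0|+n\bar k$, Eqs.~(\ref{eq:step}) and (\ref{eq:sum}) give
Eq.~(\ref{eq:cubic}). If $\hbar$ is a multiple of $2\pi$, then at fixed
$\beta$ the flight $F_1$ is a translation by $\xi=\hbar(\beta+1/2)$, up to a
phase \cite{WGF}. Write the net kick at time $j$ as
$\exp[-i\,\mathrm{Re}(z_je^{i\theta})]$, with $|z_j|\le\bar k$. The first $n$
kicks combine into a single one of amplitude
$|Z_n|=|\sum_{j\le n}z_je^{ij\xi}|$, so $\|p\psi_n\|\le|p_0|+|Z_n|$. By
Parseval's identity in $\beta$, the cloud average of $|Z_n|^2$ is at most
$\rho n\bar k^2$. This gives Eq.~(\ref{eq:talbot}). Both arguments remain
valid if the second train is also modulated, with strengths at most $K$.

The origin of the narrow line can be read from Eq.~(\ref{eq:Utilde}). For an
atom of large momentum $M$, a timing error becomes a displacement $y_n$
between the two standing waves, which then fail to cancel. We carry the atoms
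to $M$ of order almost $N$, accumulate the effect of the residual kicks in an
echo, and bring the atoms back. The difficulty is to do so for a {\em fixed}
interval of $\beta$, with one weak net kick per period. The ingredients are
familiar: Bragg pulses \cite{Chiow}, acceleration by repeated adiabatic
passage \cite{Peik}, which also underlies a cubic-time accelerometer
\cite{McDonald}, and the spin echo \cite{Hahn}. We first establish the two
operations needed, at $r=1$.

To address the transition from $j+\beta$ to $j+1+\beta$, choose
$\alpha_n-\alpha_{n-1}=\hbar(j+1/2-d)$, and denote the plane wave $j+m+\beta$
by $|m\rangle$. In the frame $e^{i\alpha_np}\psi_n$ that moves with the
modulation, one period acts, up to a global phase, as
\begin{equation}
W=e^{-iaC}e^{-iE},\quad
E_m=\hbar\Big[\frac{m(m-1)}2+\Big(m-\frac12\Big)\zeta\Big].
\label{eq:W}
\end{equation}
Here $\zeta=\beta+d$, $E$ is diagonal, and $C=\cos\theta$ has elements $1/2$
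between neighboring levels. This operator does not depend on $j$. We write
$\sigma_x$ and $\sigma_z=|1\rangle\langle1|-|0\rangle\langle0|$ for the Pauli
matrices of the pair $m=0,1$.

The first operation is a {\em pulse} of angle $\Theta\le\pi$. It consists of
$N_p$ periods with $d=0$ and $a=\Theta/N_p$. For $|\beta|\le w$, it acts as
$e^{-i\Theta\sigma_x/2}$ on the pair and as a phase on any other given level,
with an error
\begin{equation}
O(1/N_p+N_pw)
\label{eq:pulse}
\end{equation}
whose constant depends only on $\hbar$ and on the level. Indeed, at $\beta=0$
the operator $e^{iN_pE}W^{N_p}$ is the ordered product of the factors
$e^{-i\Theta C_n/N_p}$, with
$\langle m+1|C_n|m\rangle=e^{i\hbar mn}/2$. Since $\hbar/2\pi$ is irrational,
the partial sums of $C_n-\sigma_x/2$ are bounded on any finite set of levels.
Summation by parts, along the trajectory generated by $\sigma_x/2$, gives the
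term $1/N_p$. Restoring $\beta$ costs $O(w)$ per period, because
$\|m\psi\|$ remains bounded during the pulse.

The second operation is a {\em sweep}, which must be far more accurate since
it is repeated many times. Let $\kappa$ be small and
$L=\lceil\kappa^{-3}\rceil$. The sweep has $L$ periods, with parameters
$a=\kappa\chi(s)$ and $d(s)$ taken at $s=1/L,2/L,\dots,1$. The functions
$\chi$ and $d$ are smooth, independent of $\kappa$, and constant near $s=0$
and $s=1$. First $\chi$ rises from 0 to 1 with $d=2w$. Then $d$ decreases to
$-2w$ with $\chi=1$. Finally $\chi$ returns to 0.

{\em Fix an integer $b\ge R$, take $w$ small enough, and let $|\beta|\le w$.
Up to phases, a sweep exchanges $|0\rangle$ and $|1\rangle$ and leaves
$|-b\rangle$ and $|b+1\rangle$ in place. For each of these four states the
error in Eq.~(\ref{eq:sum}) is $O(\kappa^{R/2+1})$ per period, with trial
vectors confined to $R+1$ levels on either side of the initial one.}
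The proof combines a weighted norm in the manner of Combes and Thomas
\cite{CT} with an adiabatic expansion to high order \cite{Nenciu,Dranov}.
The weight is needed because the full operator $W$ has no spectral gap.

Call {\em core} the pair $\{0,1\}$, or the single level $-b$ or $b+1$,
according to the state considered. Let $I$ be the set of levels within
distance $R$ of the core, and $W_I$ the unitary obtained by restricting $C$ to
$I$. At $\zeta=0$ one has $E_m-E_{m'}=\hbar(m-m')(m+m'-1)/2$. For $m'$ in the
core and $m$ in the rest of $I$, this is a nonzero multiple of $\hbar/2$, so
it is not a multiple of $2\pi$. For small $w$, the values $e^{-iE_m}$ of the
core thus stay at a fixed distance from the others whenever $|\zeta|\le3w$.
Introduce the norm
\begin{equation}
\|\psi\|_*^2=\sum_{m\in I}\kappa^{-\mathrm{dist}(m,\mathrm{core})}|\psi_m|^2
\ \ge\ \|\psi\|^2 .
\end{equation}
In this norm $W_I=e^{-iE}+O(\kappa^{1/2})$, and all $s$-derivatives of $W_I$
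are bounded. In Duhamel's formula for $W-W_I$, the discarded part of $aC$ acts
only on the outermost levels of $I$. Hence
\begin{equation}
\|(W-W_I)\psi\|=O(\kappa^{R/2+1})\,\|\psi\|_* .
\label{eq:leak}
\end{equation}

Let $\lambda(s)$ be the eigenvalue of $W_I$ that starts from the chosen level.
It stays at a distance at least $\kappa/2$ from the other eigenvalues. Only
the partner within the pair needs checking. If $\hbar|\zeta|\ge4\kappa$, the
two unperturbed values are at least $3\kappa$ apart, and each moves by at most
$\kappa$. Otherwise $|\zeta|<w$, so $a=\kappa$, and degenerate perturbation
theory gives the eigenphases
$\pm\frac12(\kappa^2+\hbar^2\zeta^2)^{1/2}+O(\kappa^2)$. The two eigenphases
therefore keep their order. As $\zeta$ changes sign, the branch that starts on
$|0\rangle$ ends on $|1\rangle$, and conversely.

On the circle $|z-\lambda|=\kappa/4$, the resolvent $(z-W_I)^{-1}$ is
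$O(1/\kappa)$ in the ordinary norm, by unitarity. The same is true in the
weighted norm. If $(z-W_I)\psi=\phi$, the core part of $\psi$, where the
weight is 1, is $O(\|\phi\|_*/\kappa)$. The other components obey
\begin{equation}
(z-e^{-iE_m})\psi_m=\phi_m+[(W_I-e^{-iE})\psi]_m ,
\label{eq:outer}
\end{equation}
so their weighted norm is $O(\|\phi\|_*)+O(\kappa^{1/2})\|\psi\|_*$, and the
last term can be absorbed. With $z=\lambda$ and $\phi=0$, the same equation
shows that a normalized eigenvector has bounded weighted norm.

Say that a function of $s$ has order $\mu$ if its $j$th derivative is
$O(\kappa^{\mu-j})$ in the weighted norm, for every $j\ge0$. Orders add in
products. The resolvent has order $-1$. Its integral around the circle, the
eigenprojector $\Pi$, has order 0, and so has
$\lambda'=\mathrm{tr}(W_I'\Pi)$. Integrating the resolvent against
$(z-\lambda)^{-1}$ then shows that $Q=(W_I-\lambda)^{-1}(1-\Pi)$ has order
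$-1$. The normalized eigenvector $v_0$ defined by $v_0'=\Pi'v_0$ has order 0.
With $h=1/L$ and $\lambda_0=\lambda$, we now solve
\begin{equation}
W_I(s)\,v(s-h)=\Big[\sum_{j=0}^Rh^j\lambda_j(s)\Big]v(s),\quad
v=\sum_{j=0}^Rh^jv_j,
\label{eq:series}
\end{equation}
through the power $h^R$. The coefficient of $h^j$ reads
$(W_I-\lambda)v_j-\lambda_jv_0=g_j$, where
\begin{equation*}
g_j=\sum_{l=1}^{j-1}\lambda_lv_{j-l}
-W_I\sum_{l=1}^{j}\frac{(-\partial_s)^l}{l!}v_{j-l}.
\end{equation*}
It is solved by $\lambda_j=-\langle v_0|g_j\rangle$ and $v_j=Qg_j$. By
induction, $g_j$ and $\lambda_j$ have order $1-2j$, and $v_j$ has order $-2j$.
Since $h\le\kappa^3$, we have $\|v-v_0\|_*=O(\kappa)$, and Taylor's formula
bounds the remainder in Eq.~(\ref{eq:series}) by
$O(h^{R+1}\kappa^{-2R-1})=O(\kappa^{R+2})$. Once $v$ is normalized, unitarity
forces the scalar factor to be a phase, to the same accuracy. Near both ends
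$W_I$ is constant and diagonal, so all corrections vanish and $v$ is a single
level. Together with Eq.~(\ref{eq:leak}), this proves the statement about
sweeps.

We can now specify the modulation. Let
\begin{equation}
\kappa=N^{-2/R},\qquad M=[1+o(1)]\,\kappa^5N,
\end{equation}
where $M$ is an integer such that $\hbar M\to\hbar/4$ modulo $2\pi$. This
choice is possible because an irrational rotation returns to any interval with
bounded gaps. There are three stages.

(a) A series of $2M$ sweeps raises the levels $b+\beta$ and $\beta$ in turn,
the upper one first, to $M+b+\beta$ and $M+\beta$. The level that waits is
always at $m=-b$ or $m=b+1$. Then $b-1$ pulses of angle $\pi$ lower
$M+b+\beta$ to $M+1+\beta$. The role of the upper level is to place an almost
empty state next to the occupied one.

(b) The pair $M+\beta$, $M+1+\beta$ goes through $J$ echoes. The $l$th echo
consists of a hold, a $\pi$ pulse, a second hold, a $\pi$ pulse and a $\pi/J$
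pulse. All these pulses use $\alpha_n=\hbar(M+1/2)n$. A {\em hold} is a series
of periods with $a_n\cos(\theta-\alpha_n)=\pm\kappa\sin\theta$, with the plus
sign in the first hold and the minus sign in the second. Each of the two lasts
\begin{equation*}
N_l=\Big\lfloor(1-4\kappa^2)\,N\,
\frac{\sqrt l-\sqrt{l-1}}{2\sqrt J}\Big\rfloor
\end{equation*}
periods.

(c) A series of $M+1$ sweeps lowers $M+1+\beta$ to $\beta$, and $a_n=0$ in any
periods that remain.

The sweeps take $[3+o(1)]\kappa^2N$ periods, so the sequence fits into $N$
periods, and only $O(\kappa^2N)$ of them are not holds. The lengths $N_l$ are
such that the sum of $n$ over the holds of any one echo is
$[1+o(1)]N^2/2J$.

Let now $|x|\le X$ and $|\beta|\le w$; all estimates are uniform in $x$ and
$\beta$. Since $N^{3-12/R}=\kappa^6N^3$, we have
\begin{equation}
\epsilon_n=O(\kappa^{-6}N^{-2}),\qquad y_n=O(\kappa^{-1}N^{-1}).
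\end{equation}
The errors of the sweeps add up to $O(N\kappa^{R/2+1})=O(\kappa)$. Outside the
holds the trial vectors have momenta $O(M)$. By Eq.~(\ref{eq:step}), taken
about zero momentum, the detuning then costs $O(1/\kappa N)$ per period, and
$O(\kappa)$ in all. It thus matters only during the holds.

There we use Eq.~(\ref{eq:step}) about the momentum $M$, with trial vectors
for which $p-M$ is bounded. The total error is $O(N^{12/R-1})$, which vanishes
because $R\ge13$. Expanding Eq.~(\ref{eq:Utilde}) to first order in $y_n$ adds
an error $O(\sum y_n^2)=O(1/\kappa^2N)$. One period of a hold is then
\begin{equation}
e^{-iA_n\sin\theta}F_1,\qquad A_n=\pm\kappa+KM\epsilon_n ,
\label{eq:hold}
\end{equation}
with $|A_n|\le2\kappa$. On the level $M+m+\beta$, the flight $F_1$ equals
$e^{-ie_m}$ up to a global phase, where $e_m=\hbar(m+q)^2/2$ and
$q=1/4+\beta+o(1)$. At $q=1/4$, the differences $e_m-e_{m'}$ are nonzero
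multiples of $\hbar/4$. For small $w$, each of the levels $m=0,1$ can
therefore serve as a single-level core. The truncated operator has an
eigenvector that is analytic in $A$ and, by Eq.~(\ref{eq:outer}), bounded in
the weighted norm. We take it as the trial vector. By Eq.~(\ref{eq:leak}) this
costs $O(\kappa^{R/2+1})$ per period. Changing $A$ costs its total variation,
which is $O(\kappa)$ per hold, switching on and off included.

Up to $o(1)$, a hold thus multiplies the level $m$ by
$\exp[-i\sum_n\omega_m(A_n)]$, where $e^{-i\omega_m(A)}$ is the eigenvalue.
The function $\omega_m$ is even, because a shift of $\theta$ by $\pi$ reverses
$A$. Second-order perturbation theory gives
\begin{equation*}
\omega_m(A)=e_m+\frac{A^2}{8}\sum_\pm\cot\frac{e_m-e_{m\pm1}}{2}+O(A^4).
\end{equation*}
Hence $\Omega=\omega_1-\omega_0$ satisfies
$\Omega(A)=\Omega(0)+c(q)A^2+O(A^4)$, with
\begin{align*}
8c(q)={}&2\cot\frac{\hbar(2q+1)}4-\cot\frac{\hbar(2q+3)}4\\
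&-\cot\frac{\hbar(2q-1)}4 ,
\end{align*}
and $c(1/4)$ is the constant $c$ of Eq.~(\ref{eq:c}).

The two $\pi$ pulses of an echo reverse the relative phase acquired in the
second hold. The large contribution $N_l\Omega(\kappa)$, which depends on
$\beta$, is the same in both holds and cancels exactly. So does the phase due
to the motion of the frame of the pulses. What remains is
$e^{-i\Phi\sigma_z/2}$, with
\begin{align}
\Phi&=\sum_{\rm first}\Omega(\kappa+KM\epsilon_n)
-\sum_{\rm second}\Omega(\kappa-KM\epsilon_n)\nonumber\\
&=\Omega'(\kappa)KM\sum_{\rm both}\epsilon_n+o(1)
=\frac{c(q)}{c}\,\frac xJ+o(1).
\end{align}
We used $\Omega'(\kappa)=2c(q)\kappa+O(\kappa^3)$ and
$\kappa MN^2=[1+o(1)]N^{3-12/R}$. Replacing $c(q)$ by $c$ costs $O(Xw)+o(1)$
over all the echoes, with a constant that depends only on $\hbar$. Up to a
global phase and to the errors already counted, stage (b) acts as
\begin{equation}
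\big(e^{-i\pi\sigma_x/2J}e^{-ix\sigma_z/2J}\big)^J
=e^{-i(\pi\sigma_x+x\sigma_z)/2}+O(X/J),
\end{equation}
by Trotter's formula. The off-diagonal elements of the exponential on the
right have squared modulus $\Lambda(x)$.

Let $\mathcal E$ be the sum of all the errors, including those of the
$b-1+3J$ pulses. Returning to plane waves labeled by their momentum, we have
shown that
\begin{align*}
|\langle\beta|U|\beta\rangle|^2&=\Lambda(x)+O(\mathcal E),\\
|\langle\beta|U|b+\beta\rangle|^2&=1-\Lambda(x)+O(\mathcal E).
\end{align*}
By unitarity, all the other initial levels together have a weight
$O(\mathcal E)$ in
\begin{equation*}
S(r)=\int_{-w}^{w}d\beta\sum_jf(j+\beta)\,
|\langle\beta|U|j+\beta\rangle|^2 .
\end{equation*}
It remains to fix the constants, in the following order. Choose $b\ge R$ so
that $f(b+\beta)\ll\eta f(0)$, and then $J\gg X/\eta$. Choose $N_p\ge\pi/\eta$
so large that the terms $1/N_p$ of Eq.~(\ref{eq:pulse}) add up to much less
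than $\eta$. Choose $w$ so small that the same is true of the terms $N_pw$ and
$Xw$, that the cores are isolated, and that $f\ge f(0)/2$ in the window. None
of these choices involves $N$, and all the remaining errors vanish as
$N\to\infty$. This proves Eq.~(\ref{eq:main}).

Three remarks are in order. First, the line tolerates a spread of laser
intensity, the imperfection that limited the experiment of Ref.~\cite{SRDG}.
If all the kicks felt by an atom are multiplied by $\gamma$, the two trains
and the two holds still cancel at $r=1$, and the sweeps work as before. The
pulses acquire errors $O(|\gamma-1|)$ and $x$ becomes $\gamma^2x$.
Equation~(\ref{eq:main}) therefore survives a small spread of $\gamma$ that is
independent of $N$.

Second, the mechanism differs from that of Ref.~\cite{SRDG}. It uses neither
chaos nor dynamical localization. A fast atom crosses many lattice periods
between kicks and so responds to a high harmonic of the trains, which requires
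short pulses. This requirement is unavoidable. Moving a square pulse of
duration $\tau$ by $\epsilon_n$ changes the evolution by at most
$2k|\epsilon_n|/\tau$, so that $|S(r)-S(1)|\le kN(N+1)|1-1/r|/\tau$. Any law
faster than $N^{-2}$, including the Talbot lines, must end at large $N$ if
$\tau$ is held fixed.

Third, the result is asymptotic. We have not optimized the constants, which
are large, and we claim no gain at the ten kicks of the original experiment.
Spontaneous emission and collisions are neglected, as in Eq.~(\ref{eq:H}). The
window $w$ shrinks as $R$ grows. Letting $R$ increase slowly with $N$ gives a
width $N^{-3+o(1)}$, with a window that closes as slowly as desired. Whether
the width $N^{-3}$ itself can be reached at fixed signal remains open.

In conclusion, the resolution of a kicked cloud of atoms can be improved
without limit at fixed kick strength and fixed signal. For almost every
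reference frequency and at any temperature, a weak modulation of one pulse
train gives a line of nearly full contrast whose width decreases as
$N^{-\nu}$, for any $\nu$ below the optimal value 3. In a thermal cloud, this
is possible only if the principal quantum resonances are avoided.

\begin{thebibliography}{99}
\bibitem{SRDG} P. Szriftgiser, J. Ringot, D. Delande, and J. C. Garreau,
Phys. Rev. Lett. {\bf 89}, 224101 (2002).
\bibitem{Lignier} H. Lignier, J. C. Garreau, P. Szriftgiser, and D. Delande,
Europhys. Lett. {\bf 69}, 327 (2005).
\bibitem{WGF} S. Wimberger, I. Guarneri, and S. Fishman, Nonlinearity
{\bf 16}, 1381 (2003); Phys. Rev. Lett. {\bf 92}, 084102 (2004).
\bibitem{McDowall} P. McDowall {\em et al.}, New J. Phys. {\bf 11}, 123021
(2009).
\bibitem{Daszuta} B. Daszuta and M. F. Andersen, Phys. Rev. A {\bf 86},
043604 (2012).
\bibitem{Talukdar} I. Talukdar, R. Shrestha, and G. S. Summy, Phys. Rev.
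Lett. {\bf 105}, 054103 (2010).
\bibitem{Varikuti} N. D. Varikuti, S. Manna, A. Shankar, A. Lakshminarayan,
and V. Madhok, arXiv:2609.03092.
\bibitem{Horne} R. A. Horne, R. H. Leonard, and C. A. Sackett, Phys. Rev. A
{\bf 83}, 063613 (2011).
\bibitem{Pang} S. Pang and A. N. Jordan, Nat. Commun. {\bf 8}, 14695 (2017).
\bibitem{Chiow} S.-w. Chiow, T. Kovachy, H.-C. Chien, and M. A. Kasevich,
Phys. Rev. Lett. {\bf 107}, 130403 (2011).
\bibitem{Peik} E. Peik, M. Ben Dahan, I. Bouchoule, Y. Castin, and
C. Salomon, Phys. Rev. A {\bf 55}, 2989 (1997).
\bibitem{McDonald} G. D. McDonald {\em et al.}, Europhys. Lett. {\bf 105},
63001 (2014).
\bibitem{Hahn} E. L. Hahn, Phys. Rev. {\bf 80}, 580 (1950).
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251
(1973).
\bibitem{Nenciu} G. Nenciu, Commun. Math. Phys. {\bf 152}, 479 (1993).
\bibitem{Dranov} A. Dranov, J. Kellendonk, and R. Seiler, J. Math. Phys.
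{\bf 39}, 1340 (1998).
\end{thebibliography}

\end{document}
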